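\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\XX}{\mathcal X}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\VV}{\mathcal V}
\newcommand{\hh}{\mathfrak h}
\newcommand{\Hf}{H_{\rm f}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}

\title{Open quantum dots: resonances without analyticity\\ and the golden rule to all orders}
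\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We perturb an embedded eigenvalue of a straight quantum wire by a homogeneous magnetic field and a potential. The potentials need only be integrable and square integrable along the wire, the eigenvalue may be degenerate, and the golden rule coefficient may vanish. We construct an effective matrix Hamiltonian, given by a convergent power series, which describes the decay uniformly in time and tells exactly which bound states survive. The conclusion fails at thresholds and for potentials decaying like $1/|x|$. In the N\"ockel model with any confinement and a generic well, a weak field $B$ gives each embedded eigenvalue a width of exact order $B^{2r}$, with an explicit integer $r$.
\end{abstract}

\section{Introduction}

An electron in a quantum wire can be trapped at an energy at which the wire also conducts. As a rule a symmetry is responsible, and once it is broken the level leaks into the open channels. The simplest example is N\"ockel's model \cite{No}, a straight channel with a well that depends on the longitudinal coordinate only. Duclos, Exner and Meller \cite{DEM} perturbed it by a weak magnetic field $B$ and a potential $\lambda U$. They found a resonance pole given by a convergent series, whose first non-real term is the Fermi golden rule. Their theorem requires dilation analytic potentials decaying like $|x|^{-2-\eps}$, and a simple eigenvalue away from the thresholds. It thus excludes N\"ockel's own rectangular well, and it does not decide whether the pole actually leaves the real axis.

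Without analyticity there need be no pole, and a resonance is recognized by the exponential decay of the survival amplitude. Hunziker \cite{Hu} connected the two notions in the analytic case. Analyticity was replaced by smoothness of the resolvent in \cite{Or,SW,MS,CGH}; the last three papers assume a golden rule condition. A magnetic model in three dimensions is treated in \cite{ABBFR}, and results on degenerate eigenvalues can be found in \cite{Or,Hu,MS,JN2}. Two results are closest to ours. Costin and Soffer \cite{CS} admit resolvents of regularity $\eta<1$, provided the width is at least of order $\lambda^{2/(1-\eta)}$. Cornean, Jensen and Nenciu \cite{CJN}, refining \cite{JN1}, need no bound on the width, but ask for a simple eigenvalue, a bounded perturbation, and a resolvent with a Dini continuous derivative. They also conjecture that the error in the decay law improves when the Rayleigh--Schr\"odinger expansion exists to a higher order, and prove this for the first order.

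We show that in a wire none of these restrictions is needed. For integrable potentials, where only continuity of the resolvent is available, and for a non-threshold eigenvalue of any multiplicity with eigenprojection $P$, we prove
\[
\sup_{t\ge0}\big\|Pe^{-itH(B,\lambda)}P-e^{-itL(B,\lambda)}P\big\|\longrightarrow0
\]
as the perturbation is switched off. Here $L$ is a matrix on $\Ran P$ which depends \emph{analytically} on $(B,\lambda)$. Nothing is assumed about the widths, and the unperturbed system may be non-separable and lie in a field of any strength. With the decay assumed in \cite{DEM} we also obtain, for wires, the error bound conjectured in \cite{CJN} at every order. Under all the hypotheses of \cite{DEM}, $L$ gives the pole up to a small fraction of its width.

The method is a Lyapunov--Schmidt reduction in a space of exponentially decaying functions. Reductions of this type were used to study the persistence of embedded eigenvalues in \cite{DMS}; see also \cite{AHM}, from which we take the device of adding $P$ to the Hamiltonian. Corrected initial states go back to \cite{Hu,CJN}. The new point is that the correction can be summed to all orders even if the eigenvalue dissolves. The result is an exact Friedrichs model \cite{Fr} in which every nonzero coupling radiates.

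The model is set up in Section~2, and the main result, Theorem~\ref{main}, is derived in Section~3. In Section~4 we find the order of the magnetic widths for a generic well. Section~5 shows that the two remaining hypotheses, on the decay and on the thresholds, cannot be dropped.

\section{Description of the model}

Let $S=(-a,a)$ or $S=\R$, and put $\hh=L^2(S)$, $\HH=L^2(\R;\hh)$, $p=-i\partial_x$. For $\hh$-valued functions we abbreviate $L^s(\R;\hh)$ to $L^s$. The Hamiltonian is
\begin{equation}
H(B,\lambda)=\Hf(B)+Q(x,y)+\lambda U(x,y),\qquad \Hf(B)=(p-By)^2+h^W,
\end{equation}
where $h^W=-\partial_y^2+W(y)$ is defined by closing its form on $C_0^\infty(S)$. The potentials are real and satisfy:
\begin{description}
\item[\rm(i)] $W\in L^1_{\rm loc}(S)$ and $W(y)\ge cy^2$ with $c\ge0$, where $c>0$ if $S=\R$;
\item[\rm(ii)] $|Q(x,y)|+|U(x,y)|\le q(x)$ with $q\in L^1(\R)\cap L^2(\R)$.
\end{description}
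Errors will be measured by
\begin{equation}
\omega(s)=s+\int_\R q(x)\min(1,s|x|)\,dx,
\end{equation}
which tends to zero with $s$. For the finest estimate we shall add
\begin{description}
\item[\rm(ii$'$)] $\int \jx^{1+\eps}q(x)\,dx<\infty$ for some $\eps\in(0,1)$, where $\jx=\sqrt{1+x^2}$.
\end{description}
This holds in the setting of \cite{DEM}, and it implies $\omega(s)=O(s)$.

The Fourier transform $\hat g(p)=\int e^{-ipx}g(x)\,dx$ decomposes $\Hf(B)$ into the fibres $h(p,B)=h^W+(p-By)^2$. Their eigenvalues $\nu_j(p,B)$ are simple and analytic, and tend to infinity with $j+|p|$; see the Appendix. The critical values of the functions $\nu_j(\cdot,B)$ are the \emph{thresholds}. We fix $B_0\in\R$, put $H=H(B_0,0)$, and assume:
\begin{description}
\item[\rm(iii)] $e_0$ is an eigenvalue of $H$ and is not a threshold for the field $B_0$.
\end{description}
The small parameter is $\zeta=(B-B_0,\lambda)$, and we write $H(\zeta)$ for $H(B,\lambda)$. The N\"ockel model is the case $B_0=0$, $Q=V(x)$. Its thresholds are the eigenvalues $\nu_j$ of $h^W$.

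By (iii), $e_0$ is an eigenvalue of $h(p,B_0)$ for finitely many real $p=p_1,\dots,p_N$, and the corresponding group velocities $v_m=\partial_p\nu_{j_m}(p_m,B_0)$ are nonzero. Let $\chi^{(m)}$ be the normalized eigenvectors. The amplitudes radiated by a source $g\in L^1$ are
\[
\tau_mg=(\chi^{(m)},\hat g(p_m))_\hh,\qquad \tau=(\tau_1,\dots,\tau_N).
\]
Let $\DD\subset L^\infty$ be the domain of $p^2+h^W$. For $\delta>0$ we introduce, with their natural norms,
\[
\XX=\{f:\ e^{\pm\delta x}f\in\HH\}\subset L^1,\qquad \DD_\delta=\{\psi:\ e^{\pm\delta x}\psi\in\DD\}\subset\DD .
\]
The following facts about the free wire are proved in the Appendix.

\begin{proposition}\label{free}
There are $\delta,s_0>0$ with these properties.

{\rm(a)} $H(\zeta)$ is self-adjoint on $\DD$. It is a polynomial in $\zeta$ with coefficients bounded from $\DD_\delta$ to $\XX$, and $Q:\DD_\delta\to\XX$ is compact.

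{\rm(b)} $R(z,B)=(\Hf(B)-z)^{-1}$ is the convolution with a kernel $\varrho(x;z,B)$ whose values are compact operators on $\hh$. The kernel extends continuously to $\im z\ge0$, $|z-e_0|\le s_0$, $|B-B_0|\le s_0$, and there
\[
\|\partial_z^k\varrho\|\le C\jx^k\quad(k=0,1,2),\qquad \|\partial_B\varrho\|\le C\jx .
\]
In particular, $R_+:=R(e_0+i0,B_0)$ maps $L^1$ to $L^\infty$.

{\rm(c)} $\im(g,R_+g)=\sum_m|\tau_mg|^2/(2|v_m|)$ for $g\in L^1\cap L^2$.

{\rm(d)} $\Hf(B_0)-e_0$ maps $\DD_\delta$ bijectively onto $\XX\cap\ker\tau$, with inverse $R_+$. If $g\in L^1$ and $\tau g=0$, then
\begin{equation}\label{volterra}
\|(R_+g)(x)\|\le C\int_{|x'|\ge|x|}\|g(x')\|\,dx'+C\int_\R e^{-2\delta|x-x'|}\|g(x')\|\,dx'.
\end{equation}
\end{proposition}

Below, $\zeta$ is small, $s_0$ is decreased when necessary, and constants do not depend on $\zeta$, $z$ or $t$. For a matrix, $\im M=(M-M^*)/2i$.

\section{Resonances}

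\subsection{Reduction to a Friedrichs model}

We begin by showing that a solution which does not radiate decays exponentially.

\begin{lemma}\label{rellich}
Let $f\in\XX$, $u\in L^\infty$ and $g=f-Qu$. Suppose that either {\rm(a)} $u=R_+g$ and $\tau g=0$, or {\rm(b)} $u\in\DD$ and $(H-e_0)u=f$. Then $u\in\DD_\delta$ and $(H-e_0)u=f$.
\end{lemma}

\begin{proof}
(a) The bounded weight $w_n(x)=e^{\delta\min(|x|,n)}$ is nondecreasing in $|x|$ and satisfies $w_n(x)\le e^{\delta|x-x'|}w_n(x')$. Hence \eqref{volterra} gives, for any $b>0$,
\[
\|w_nu\|_\infty\le C\|f\|_\XX+Ce^{\delta b}\|q\|_1\|u\|_\infty+C\|w_nu\|_\infty\int_{|x|>b}q\,dx .
\]
For large $b$ the last term is absorbed, and $n\to\infty$ yields $e^{\delta|x|}u\in L^\infty$. Since $q\in L^2$, we get $g\in\XX$, and Proposition~\ref{free}(d) applies.

(b) We have $(h(p,B_0)-e_0)\hat u=\hat g$ with $\hat g$ continuous and $\hat u\in L^2$, which forces $\tau g=0$. As $e_0$ is not an eigenvalue of $\Hf(B_0)$, we have $R(e_0+i\eta,B_0)g\to u$ in $\HH$ as $\eta\downarrow0$. The pointwise limit is $R_+g$, so we are in case (a).
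\end{proof}

By Proposition~\ref{free}, $H-e_0:\DD_\delta\to\XX$ is a Fredholm operator of index $-N$. By the lemma its kernel is the whole eigenspace, which therefore has a finite dimension $d$. Let $\iota:\C^d\to\DD_\delta$ be an $\HH$-isometry onto it, and let $P=\iota\iota^*$. The operator $H+P-e_0:\DD_\delta\to\XX$ is injective, so its range $\Ran P\oplus(H-e_0)\DD_\delta$ has codimension $N$. We choose an injective $\gamma:\C^N\to\XX$ with $P\gamma=0$ and
\begin{equation}\label{split}
\XX=(H+P-e_0)\DD_\delta\ \dotplus\ \Ran\gamma .
\end{equation}

The eigenvalue equation is in general not solvable for $\zeta\ne0$. We allow it a defect in $\Ran\gamma$:
\begin{equation}\label{bloch}
H(\zeta)(\iota+\Phi)=(\iota+\Phi)K'+\gamma A'.
\end{equation}
The unknowns are a map $\Phi:\C^d\to\DD_\delta\cap\ker P$, a $d\times d$ matrix $K'$, and an $N\times d$ matrix $A'$. At $\zeta=0$ there is the solution $(0,e_0,0)$. The linearization there,
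\[
(\Phi,K',A')\mapsto(H-e_0)\Phi-\iota K'-\gamma A',
\]
is an isomorphism onto the linear maps $\C^d\to\XX$ by \eqref{split}. The implicit function theorem thus gives a solution analytic in $\zeta$. Put
\begin{gather*}
\Theta=(1+\Phi^*\Phi)^{-1/2},\qquad \Psi=(\iota+\Phi)\Theta,\qquad A=A'\Theta,\\
K=\Psi^*H(\zeta)\Psi,\qquad \gamma_\zeta=(1-\Psi\Psi^*)\gamma .
\end{gather*}
All these are real analytic in $\zeta$, the map $\Psi$ is an isometry, $K=K^*$, and \eqref{bloch} becomes
\begin{equation}\label{fried}
H(\zeta)\Psi=\Psi K+\gamma_\zeta A .
\end{equation}
The operator
\[
\tilde H(\zeta)=H(\zeta)+F_\zeta,\qquad F_\zeta=\Psi(e_0+1-K)\Psi^*-\gamma_\zeta A\Psi^*-\Psi A^*\gamma_\zeta^*,
\]
is the direct sum of $e_0+1$ on $\Ran\Psi$ and of the compression of $H(\zeta)$ to the orthogonal complement. In particular, $\tilde H(0)=H+P$. For $\im z>0$ the Feshbach formula reads
\begin{equation}\label{fesh}
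\begin{gathered}
G(z):=\Psi^*(H(\zeta)-z)^{-1}\Psi=\big(K-z-A^*M(z)A\big)^{-1},\\
M(z):=\gamma_\zeta^*(\tilde H(\zeta)-z)^{-1}\gamma_\zeta .
\end{gathered}
\end{equation}

\subsection{The effective Hamiltonian}

Everything non-analytic is now contained in the $N\times N$ matrix $M$.

\begin{proposition}\label{lap}
Let $f,\tilde f$ lie in the unit ball of $\XX$. The function $(\tilde f,(\tilde H(\zeta)-z)^{-1}f)$ of $(z,\zeta)$ extends to $\im z\ge0$, $|z-e_0|\le s_0$, $|\zeta|\le s_0$. There it is bounded by $C$ and has modulus of continuity $C\omega$. Under {\rm(ii$'$)} it is uniformly bounded in $C^{1,\beta}$ as a function of $z$, for some $\beta\in(0,1)$. Moreover,
\[
M_0:=\gamma^*(H+P-e_0-i0)^{-1}\gamma\quad\text{satisfies}\quad \im M_0>0 .
\]
\end{proposition}

\begin{proof}
Let $w=(q+e^{-\delta|x|})^{1/2}\in L^2(\R)$. The operator $Y=w^{-1}(Q+\lambda U+F_\zeta)w^{-1}$ on $\HH$ is bounded, self-adjoint and Lipschitz in $\zeta$. The operator $\NN=wR(z,B)w$ is compact, because its kernel is square integrable with compact values. When $(z,B)$ moves by $s$, the kernel $\varrho$ changes by at most $C\min(1,s\jx)$. Hence $\NN$ changes by at most $C\omega(s)^{1/2}$ in norm.

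Suppose that $f\in\XX$, that $g\in w\HH\subset L^1$, and that $u=R_+g$ satisfies $g+(Q+P)u=f$. Then $g\in L^1\cap L^2$, and Proposition~\ref{free}(c) gives
\[
\im(f,u)=\sum_m|\tau_mg|^2/(2|v_m|).
\]
If this vanishes, Lemma~\ref{rellich}(a), applied with $f-Pu$ in place of $f$, shows that $u\in\DD_\delta$ and $(H+P-e_0)u=f$. We use this observation twice.

First take $f=0$. Then $u=0$ and $g=0$, so $1+Y\NN$ is invertible at $(z,\zeta)=(e_0,0)$, and hence nearby. The resolvent equation gives
\[
(\tilde f,(\tilde H(\zeta)-z)^{-1}f)=(\tilde f,Rg),\qquad g=w(1+Y\NN)^{-1}w^{-1}f,
\]
which provides the bounded continuous extension. Next take $f=\gamma v$ with $v\in\C^N$. Then $\im(v,M_0v)\ge0$, and equality implies $\gamma v\in(H+P-e_0)\DD_\delta$. By \eqref{split} this means $v=0$.

To estimate increments, mark the values at a second point $(z',\zeta')$ by primes. We have
\[
\NN(1+Y\NN)^{-1}-\NN'(1+Y'\NN')^{-1}=(1+\NN'Y')^{-1}\big[\NN-\NN'+\NN'(Y'-Y)\NN\big](1+Y\NN)^{-1}.
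\]
The increment of our function is therefore
\begin{equation}\label{incr}
(\tilde g',(R-R')g)+O(|\zeta-\zeta'|),\qquad \tilde g=w(1+Y\NN^*)^{-1}w^{-1}\tilde f .
\end{equation}
Now $g=f-(Q+\lambda U+F_\zeta)Rg$, with $Rg$ bounded in $L^\infty$. Thus $\|g(x)\|\le Cq(x)+\|f_1(x)\|$ with $f_1$ bounded in $\XX$, and likewise for $\tilde g$. Since
\[
\min(1,s\langle x-x'\rangle)\le s+\min(1,s|x|)+\min(1,s|x'|),
\]
the modulus of continuity is $C\omega$.

Under (ii$'$), $g$ and $\tilde g$ are bounded in $L^1(\jx^{1+\eps}dx)$ and $\frac12$-H\"older continuous in $z$ with values in $L^1$. By interpolation they are H\"older continuous in $L^1(\jx dx)$. By \eqref{incr} the $z$-derivative is $(\tilde g,\partial_zR\,g)$. It is H\"older continuous, because $\|\partial_z\varrho\|\le C\jx$ and $\partial_z\varrho$ changes by at most $C|z-z'|^\eps\jx^{1+\eps}$.
\end{proof}

We may now assume that $\im M(z)\ge c_0>0$ in the whole region considered. Define
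\begin{equation}\label{L}
L(\zeta)=K(\zeta)-A(\zeta)^*M_0A(\zeta).
\end{equation}
Let us find its lowest terms. With $T=H(\zeta)-H$, equation \eqref{bloch} and the definition of $K$ give
\begin{align*}
\gamma A&=(1-P)T\iota+(H-e_0)\Phi+O(|\zeta|^2)\quad\text{in }\XX,\\
K&=e_0+\iota^*T\iota+\Phi^*T\iota+\iota^*T\Phi+\Phi^*(H-e_0)\Phi+O(|\zeta|^3).
\end{align*}
In $A^*M_0A$ the resolvent cancels the factor $H-e_0$ in front of $\Phi$. All terms containing $\Phi$ then drop out of \eqref{L}, and we obtain the golden rule
\begin{equation}\label{fgr}
L=e_0+\iota^*T\iota-(T\iota)^*(1-P)(H-e_0-i0)^{-1}(1-P)T\iota+O(|\zeta|^3).
\end{equation}

Next we identify the surviving bound states. If $Ku=Eu$ and $Au=0$, then $H(\zeta)\Psi u=E\Psi u$ by \eqref{fried}. Conversely, let $\Psi u+\psi$, with $\psi\perp\Ran\Psi$, be an eigenfunction whose eigenvalue satisfies $|E-e_0|<s_0$. Then $(\tilde H(\zeta)-E)\psi=-\gamma_\zeta Au$, so for small $\eta>0$
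\[
c_0\|Au\|^2\le\im(Au,M(E+i\eta)Au)\le\eta\|\psi\|^2 .
\]
Thus $Au=0$. By Proposition~\ref{lap} and the density of $\XX$ in $\HH$, $E$ is not an eigenvalue of $\tilde H(\zeta)$. Hence $\psi=0$ and $Ku=Eu$.

\subsection{The decay law}

Let $z=E+i\eta$ with $0<\eta\le|\zeta|^2$, and let $G_L(z)=(L-z)^{-1}$. For $t\ge0$,
\begin{equation}\label{stone}
e^{-\eta t}\Psi^*e^{-itH(\zeta)}\Psi=\frac1\pi\int_\R e^{-iEt}\im G\,dE,\qquad
e^{-\eta t}e^{-itL}=\frac1\pi\int_\R e^{-iEt}\im G_L\,dE .
\end{equation}
The first formula comes from the spectral theorem. The second follows by residues, and holds for any matrix with spectrum in the closed lower half-plane. Taking $t=0$, we see that $\Tr\im G$ and $\Tr\im G_L$ both have integral $\pi d$. Furthermore,
\begin{equation}\label{optical}
\im G=G\big(\eta+A^*(\im M)A\big)G^*=G^*\big(\eta+A^*(\im M)A\big)G ,
\end{equation}
and the same holds for $G_L$ with $M_0$ in place of $M$. On $J_0=\{|E-e_0|\le s_0/2\}$ the bound $\im M\ge c_0$ therefore yields the basic estimate
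\begin{equation}\label{smooth}
\int_{J_0}\big(\|GA^*\|^2+\|AG\|^2+\|AG_L\|^2\big)\,dE\le C .
\end{equation}
It holds however small or degenerate the matrix $A$ is.

Let $J=\{|E-e_0|\le C_1|\zeta|\}$, where $\|L-e_0\|\le C_1|\zeta|/2$. From $G-G_L=GA^*(M-M_0)AG_L$ and the Schwarz inequality we get
\[
\int_J\|G-G_L\|\,dE\le C\omega(|\zeta|).
\]
Outside $J$ we have $\|\im G_L\|\le C|\zeta|^2|E-e_0|^{-2}$, whose integral is $O(|\zeta|)$. Since the total masses agree, the integral of $\Tr\im G$ outside $J$ is $O(\omega(|\zeta|))$, and $\im G\ge0$. Letting $\eta\downarrow0$ in \eqref{stone} and using $\Psi=\iota+O(|\zeta|)$, we arrive at
\begin{equation}\label{law}
\sup_{t\ge0}\big\|\iota^*e^{-itH(\zeta)}\iota-e^{-itL(\zeta)}\big\|\le C\omega(|\zeta|).
\end{equation}

Under (ii$'$) the error can be reduced if one gives up the analyticity of the generator. Let $K=\sum_ik_i\pi_i$ be the spectral decomposition, and put
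\begin{equation}\label{Lsharp}
L^\sharp=K-\sum_iA^*M(k_i+i0)A\pi_i .
\end{equation}
We claim that, uniformly in $t\ge0$,
\begin{equation}\label{fine}
\big\|\Psi^*e^{-itH(\zeta)}\Psi-e^{-itL^\sharp}\big\|\le C\|A\|^2,\qquad
\big\|\iota^*e^{-itH(\zeta)}\iota-e^{-itL^\sharp}\big\|\le C|\zeta|^2 .
\end{equation}

Put $\alpha=\|A\|^2$, and fix $\vartheta\in C_0^\infty(J_0)$ with $0\le\vartheta\le1$ and $\vartheta=1$ near $e_0$. We first show that for any H\"older continuous matrix function $D(z)$,
\begin{equation}\label{osc}
\sup_{t\in\R}\Big\|\int e^{-iEt}\vartheta(E)\,GA^*D\,dE\Big\|\le C\|A\|\,\|D\|_{C^\beta}.
\end{equation}
We may assume $\alpha>0$. The function $G_K=(K-i\alpha-z)^{-1}$ has $L^2(dE)$ norm at most $C\alpha^{-1/2}$, and $G-G_K=G_K(A^*MA-i\alpha)G$. By \eqref{smooth}, replacing $G$ by $G_K$ costs at most the right side of \eqref{osc}. So does replacing $D(z)$ by $D(k_i)$ in the term $\pi_iA^*D(z)/(k_i-i\alpha-z)$, because $|E-k_i|^{\beta-1}$ is locally integrable. Finally, the Fourier transform of $\vartheta(E)/(k_i-i\alpha-z)$ is bounded by $C\|\hat\vartheta\|_1$. This proves \eqref{osc}. The same bound holds for $DAG$.

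Now take
\[
D(z)=\sum_i\frac{M(z)-M(k_i+i0)}{z-k_i}\,A\pi_i,\qquad Z=D(K-z)G=D+DA^*MAG .
\]
Proposition~\ref{lap} gives $\|D\|_{C^\beta}\le C\|A\|$, and \eqref{fesh} gives $L^\sharp-z=(1-A^*Z)G^{-1}$. From \eqref{optical} we have $c_0\|AGA^*\|^2\le\|AGA^*\|$, so $\|ZA^*\|\le C\alpha$. These relations hold for all $z$ in the open upper half-disc of radius $s_0$. Hence $L^\sharp$ has no spectrum in the upper half-plane, and
\[
G^\sharp:=(L^\sharp-z)^{-1}=G+GA^*(1-ZA^*)^{-1}Z .
\]
By \eqref{smooth}, $G^\sharp-G-GA^*D$ has $L^1(J_0)$ norm $O(\alpha)$. With \eqref{osc}, it follows that $\vartheta\im(G^\sharp-G)$ contributes $O(\alpha)$ to \eqref{stone}.

On the support of $1-\vartheta$ we have $\|\im G^\sharp\|\le C(\eta+\alpha)|E-e_0|^{-2}$. Also $\|(H(\zeta)-k_i)\Psi\pi_i\|\le C\|A\|$ by \eqref{fried}, so $\Psi^*(1-\vartheta)(H(\zeta))\Psi=O(\alpha)$. Letting $\eta\downarrow0$ proves the first bound in \eqref{fine}.

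For the second, write $\iota=\Psi\Theta+\xi$. Here $\Theta=1+O(|\zeta|^2)$, and $\xi=(1-\Psi\Psi^*)\iota$ is $O(|\zeta|)$ in $\XX$. Only the cross terms need attention. We have
\[
\Psi^*(H(\zeta)-z)^{-1}\xi=-GA^*\gamma_\zeta^*(\tilde H(\zeta)-z)^{-1}\xi ,
\]
and a similar formula in the opposite order. The part of the cross terms cut off by $\vartheta$ is thus $O(\|A\|\,|\zeta|)$ by Stone's formula and \eqref{osc}. The remaining part obeys the same bound by the Schwarz inequality. Since $A=O(|\zeta|)$, this proves \eqref{fine}.

We have established the following result.

\begin{theorem}\label{main}
Assume {\rm(i)--(iii)}. Then $e_0$ has a finite multiplicity $d$. For small $\zeta=(B-B_0,\lambda)$ there are an isometry $\Psi:\C^d\to\HH$, a Hermitian $d\times d$ matrix $K$ and an $N\times d$ matrix $A$, all given by convergent power series in $\zeta$, with $\Psi(0)=\iota$, $K(0)=e_0$, $A(0)=0$. There is also a constant matrix $M_0$ with $\im M_0>0$, such that the following holds for $L=K-A^*M_0A$.

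{\rm(a)} The decay law \eqref{law} is valid uniformly in time, with error $C\omega(|\zeta|)\to0$.

{\rm(b)} The series for $L$ begins with the golden rule \eqref{fgr}.

{\rm(c)} For $E$ in a fixed neighbourhood of $e_0$,
\[
\ker(H(\zeta)-E)=\{\Psi u:\ Ku=Eu,\ Au=0\}.
\]

{\rm(d)} If {\rm(ii$'$)} holds, the matrix \eqref{Lsharp} satisfies the sharper bounds \eqref{fine}.
\end{theorem}

\begin{corollary}\label{cor}
Let $d=1$, and let $\Gamma=-\im L$ be the width. Along an analytic curve $\zeta(\eps)$ with $\zeta(0)=0$ there are two possibilities. Either the eigenvalue survives for all small $\eps$, or $\Gamma=\Gamma_0\eps^{2r}(1+O(\eps))$ with $\Gamma_0>0$ and an integer $r\ge1$, and there is no eigenvalue near $e_0$ for small $\eps\neq0$. If in addition the hypotheses of {\rm\cite[Theorem~3.2]{DEM}} hold, the resonance pole $e(\zeta)$ satisfies
\[
|e(\zeta)-L(\zeta)|\le C|\zeta|\,\Gamma(\zeta).
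\]
\end{corollary}

\begin{proof}
The alternative follows from (c), because $\Gamma=A^*(\im M_0)A$ and $A$ is analytic. In the dilation analytic case, complex scaling gives
\[
\iota^*(H(\zeta)-z)^{-1}\iota=\frac{1+O(|\zeta|)}{e(\zeta)-z}+O(1)
\]
for $z$ near $e_0$ with $\im z>0$. By the Laplace transform of \eqref{law}, the left side equals $(L-z)^{-1}+O(|\zeta|/\im z)$. Take $z=\re L+i\eta$ with $\Gamma<\eta\le\Gamma+|\zeta|^2$, so that $|L-z|\le2\eta$. Then $(L-z)/(e-z)=1+O(|\zeta|)$, whence $|e-L|\le C|\zeta|\eta$. Let $\eta\downarrow\Gamma$.
\end{proof}

\begin{remarks}\label{rem}
(a) The matrix $L$ depends on the choice of $\gamma$. For $d=1$, however, \eqref{law} fixes $\Gamma$ up to a factor $1+o(1)$, so $r$ and $\Gamma_0$ are intrinsic.

(b) Suppose that along a line $\zeta=\eps\zeta_0$ the Rayleigh--Schr\"odinger equations, that is, \eqref{bloch} with $A'=0$, can be solved in $\DD$ up to order $n$. By Lemma~\ref{rellich}(b) the coefficients lie in $\DD_\delta$. Uniqueness of the Taylor coefficients in \eqref{bloch} then gives $A=O(\eps^{n+1})$, so the first error in \eqref{fine} is $O(\eps^{2n+2})$. For wires this is the statement conjectured in \cite{CJN}, for every $n$ and every multiplicity.
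\end{remarks}

\section{Resonance widths in a weak magnetic field}

We now ask which alternative of Corollary~\ref{cor} occurs when the N\"ockel model is perturbed by the field alone. Thus $B_0=\lambda=0$ and $Q=V(x)$, with $V$ in the real Banach space $\VV=L^1(\R)\cap L^2(\R)$. Let $\mu_1<\mu_2<\dots$ be the negative eigenvalues of $h^V=p^2+V$, with real normalized eigenfunctions $\phi_n$. Let $\chi_l$ be the real normalized eigenfunctions of $h^W$. We call $e_0=\mu_n+\nu_j$ \emph{regular} if it is a simple eigenvalue, exceeds $\nu_1$, and is not a threshold. A channel $l$ is \emph{open} if $\nu_l<e_0$, and \emph{closed} otherwise.

Join two channels $l\neq l'$ by an edge if $m_{ll'}=(\chi_l,y\chi_{l'})\ne0$. This graph is connected. Indeed, the projection onto the span of a component commutes with $y$, so it is the multiplication by an indicator function, while each $\chi_l$ is nonzero almost everywhere. Call the graph distance from $j$ to $l$ the \emph{level} of $l$, and put
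\begin{equation}
r=\text{the lowest level of an open channel}.
\end{equation}

\begin{theorem}\label{generic}
Let $W$ be any confinement satisfying {\rm(i)}.

{\rm(a)} For each $V\in\VV$, a regular eigenvalue has width $\Gamma(B)=\Gamma_0B^{2r}+O(B^{2r+1})$ with $\Gamma_0\ge0$.

{\rm(b)} For all $V$ in a dense $G_\delta$ subset of $\VV$, every eigenvalue $\mu_n+\nu_j\ge\nu_1$ is regular and has $\Gamma_0>0$.
\end{theorem}

Genericity arguments of the kind used in \cite{AHS} choose a perturbation with a nonzero golden rule term. That is not possible here: the perturbation is fixed, and for $r>1$ this term vanishes identically in $V$. Instead we pass the wave from one level to the next by means of small distant bumps added to $V$.

\begin{proof}
\emph{Step 1: the upper bound.} Write $\iota+\Phi=\sum B^s\psi_s$, and expand $K'$ and $A'$ in the same way. With $\psi_{-1}=0$, equation \eqref{bloch} gives
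\begin{equation}\label{rec}
(H-e_0)\psi_s-\gamma A'_s=2yp\,\psi_{s-1}-y^2\psi_{s-2}+\sum_{i=1}^sK'_i\psi_{s-i},\qquad s\ge1 .
\end{equation}
On the closed channels $\Hf(0)-e_0:\DD_\delta\to\XX$ is bijective. So is its injective compact perturbation $H+P-e_0$. Multiplication by $y$ raises the level by at most one, and $y^2$ raises it by at most two. By induction on $s<r$, the right side of \eqref{rec} contains only levels $\le s$, which are closed. Hence $A'_s=0$ by \eqref{split}, and $\psi_s$ contains only levels $\le s$. This proves (a), and shows that $\Gamma_0>0$ if and only if $A'_r\ne0$.

\emph{Step 2: reduction of {\rm(b)}.} We may take $\gamma$ in the open channels and keep it fixed under small changes of $V$. The recursion \eqref{rec} is solved by inverting $(\psi,v)\mapsto(H+P-e_0)\psi-\gamma v$, so $A'_r$ is continuous in $V$. Being regular with $\Gamma_0>0$ is therefore an open condition.

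Fix $n,j$ and a nonempty open set $\mathcal U\subset\VV$ on which $\mu_n$ exists and $\mu_n+\nu_j\ge\nu_1$. By Baire's theorem it suffices to find one $V\in\mathcal U$ for which $e_0$ is regular and $A'_r\ne0$. The derivatives of $\mu_n$ and $\mu_n-\mu_{n'}$ with respect to $V$ are $\phi_n^2$ and $\phi_n^2-\phi_{n'}^2$, and both are nonzero. So we can start from a $V\in\mathcal U$, supported in a compact interval $I$, for which $e_0$ is regular and avoids a prescribed countable set.

Put $\kappa_l=\sqrt{\nu_l-e_0}$ for closed channels and $\kappa_l=-i\sqrt{e_0-\nu_l}$ for open ones. We require
\begin{equation}\label{nonres}
\kappa_l\ne\kappa_{l'}+\kappa_b+\kappa_{b'}\qquad\text{for all channels } l,l',b,b' .
\end{equation}
Between thresholds the difference of the two sides is analytic in $e_0$. Continued through the upper half-plane, it behaves like $-2\sqrt{-e_0}$ as $e_0\to-\infty$. Thus \eqref{nonres} excludes only countably many values of $e_0$.

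\emph{Step 3: a triangular system.} Fix a path $j=l_0,l_1,\dots,l_r=k$ to an open channel. Let $\Lambda_s$ project onto level $s$ for $s<r$, let $\Lambda_r$ project onto $\chi_k$, and let $\hh'$ be the sum of their ranges. On $\hh'$ put
\[
\TT(p)=p^2+h^W-e_0-2p\sum_{s\le r-1}\Lambda_{s+1}y\Lambda_s+\sum_{s\le r-2}\Lambda_{s+2}y^2\Lambda_s .
\]
Its inverse is a finite Neumann series, and is $O(|p|^{-2})$ at infinity in every horizontal strip. Levels increase strictly within each term, so the poles $\pm i\kappa_l$ are simple. The residue at $i\kappa_l$ is $(2i\kappa_l)^{-1}X_l\,\Xi_l(\cdot)$. Here the vector $X_l$ is $\chi_l$ plus components of higher levels, and the functional $\Xi_l$ is $(\chi_l,\cdot)$ plus components of lower levels. If $l'$ follows $l$ on the path, the first-order terms of the series give
\begin{equation}\label{overlap}
\Xi_{l'}(X_l)=\frac{2i\kappa_lm_{l'l}}{\nu_{l'}-\nu_l}+\frac{2i\kappa_{l'}m_{l'l}}{\nu_l-\nu_{l'}}=-\frac{2i\,m_{l'l}}{\kappa_l+\kappa_{l'}}\ne0 .
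\end{equation}

Let $\rho(x)=(2\pi)^{-1}\int e^{ipx}\TT(p)^{-1}dp$, where the real axis is indented to pass below $i\kappa_k$ and above $-i\kappa_k$. Shifting the contour gives
\[
\rho(x)\sim\sum_l(2\kappa_l)^{-1}e^{-\kappa_lx}X_l\,\Xi_l\qquad(x\to+\infty),
\]
and an expansion in the functions $e^{-\kappa_l|x|}$ as $x\to-\infty$. The sign $\sim$ means that finitely many terms leave a remainder with any prescribed exponential decay. Consider the equation
\begin{equation}\label{ls}
f+\rho*(Vf)=0 .
\end{equation}
On $C(I;\hh')$ its operator is triangular in the levels and differs from the identity by a compact operator. A null vector of a diagonal block yields, in some channel $l$, a solution of $(h^V+\kappa_l^2)u=0$ which is a multiple of $e^{-\kappa_l|x|}$ on either side of $I$. For closed $l\ne j$ this contradicts the simplicity of $e_0$, and for $l=k$ it contradicts the conservation of current. Hence \eqref{ls} has, up to a factor, exactly one solution, whose component in channel $j$ is $f_j=\phi_n$. Extended to $\R$ by \eqref{ls}, it satisfies
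\[
f(x)\sim-\sum_l(2\kappa_l)^{-1}a_l\,e^{-\kappa_lx}X_l\quad(x\to+\infty),\qquad a_l=\int e^{\kappa_lx}V(x)\,\Xi_l(f(x))\,dx .
\]
Clearly $a_j\ne0$. If $A'_r=0$, then by \eqref{rec} the decaying function $\sum_{s\le r}\Lambda_s\psi_s$ is annihilated by $\TT(p)+V$. It then solves \eqref{ls}, and so $a_k=0$. It remains to achieve $a_k\ne0$.

\emph{Step 4: moving along the path.} Let $l'$ follow $l$, and suppose that $a_l\ne0$ and $a_{l'}=0$. We show that an arbitrarily small, compactly supported change of $V$ preserving $\mu_n$ makes $a_{l'}\ne0$. At most $r$ such changes complete the proof.

Choose real $v\in C_0^\infty(\R)$ and $v_0\in C_0^\infty(I)$ with $\int e^{(\kappa_{l'}-\kappa_l)x}v\,dx\ne0$ and $\int v_0\phi_n^2\,dx\ne0$. For large $x_0$ put
\[
V_t=V+t\,v(\cdot-x_0)+\sigma(t)v_0,
\]
where $\sigma(0)=0$ and $\sigma(t)$ is chosen to keep $\mu_n$ fixed. Normalize the solution of \eqref{ls} by keeping $\int_I\phi_nf_j\,dx$ constant. Differentiating at $t=0$, we get on $I$
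\[
\dot f+\rho*(V\dot f)+\dot\sigma\,\rho*(v_0f)=-\rho*\big(v(\cdot-x_0)f\big)=:g_{x_0},\qquad \int_I\phi_n\dot f_j\,dx=0 .
\]
This is a Fredholm system for $(\dot f,\dot\sigma)$ whose left side does not depend on $x_0$. It is also injective. Indeed, if the right side vanishes, level zero gives a decaying solution of $(h^V-\mu_n)\dot f_j=-\dot\sigma v_0\phi_n$; hence $\dot\sigma=0$, and then $\dot f=0$. Consequently
\[
\dot a_{l'}=\int e^{\kappa_{l'}x}v(x-x_0)\,\Xi_{l'}(f(x))\,dx+\mathcal L(g_{x_0}),
\]
where $\mathcal L$ is a bounded linear functional on $C(I;\hh')$ independent of $x_0$.

As $x_0\to\infty$, the last term has an expansion in the exponentials $e^{-(\kappa_b+\kappa_{b'})x_0}$. The integral has an expansion in the exponentials $e^{(\kappa_{l'}-\kappa_b)x_0}$, and its coefficient for $b=l$ is
\[
-(2\kappa_l)^{-1}a_l\,\Xi_{l'}(X_l)\int e^{(\kappa_{l'}-\kappa_l)x}v(x)\,dx .
\]
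This is nonzero by \eqref{overlap}, and by \eqref{nonres} no other term has the same exponent. Thus $\dot a_{l'}\ne0$ for some $x_0$, and $a_{l'}\ne0$ for small $t\neq0$.
\end{proof}

For the parabolic wire, $W=cy^2$ on $\R$, only neighbouring channels are joined. Then $r$ is the least integer exceeding $|\mu_n|/(2\sqrt c)$, so all even orders of the width occur. For hard walls, $W=0$ on $(-a,a)$, we have $m_{ll'}\ne0$ exactly when $l-l'$ is odd. Then $r=1$, except that $r=2$ if $j$ is odd and only the first channel is open. For hard walls, genericity is not needed at high energy.

\begin{proposition}\label{high}
Let $W=0$ on $(-a,a)$, and let $V\in\VV$ have compact support. Then all but finitely many eigenvalues $\mu_n+\nu_j$ are regular, with $r=1$ and $\Gamma_0>0$.
\end{proposition}

\begin{proof}
There are finitely many $\mu_n$, and $\nu_l=(\pi l/2a)^2$. For large $j$, therefore, $e_0$ is regular and all channels $l<j$ are open. Let $u(x,k)$ solve $h^Vu=k^2u$ with fixed Cauchy data at $0$. For real $k$, integration by parts gives
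\[
F(k):=\int V\,(u\phi_n)'\,dx=(k^2-\mu_n)\int u\,\phi_n'\,dx .
\]
The Cauchy data can be chosen so that $F\not\equiv0$. Otherwise $\phi_n'$ would be orthogonal to the continuous subspace of $h^V$ and to $\phi_n$, and so would be a combination of the other eigenfunctions. The distinct decay rates at infinity rule this out.

The function $F$ is entire of exponential type and polynomially bounded on $\R$. By Levinson's theorem \cite{Le}, such a function has $C_2t+o(t)$ zeros in $\{|k|\le t,\ |\arg k|<\pi/4\}$, for some $C_2\ge0$.

If $A'_1=0$, then \eqref{rec} with $s=1$ gives $F(\sqrt{e_0-\nu_l})=0$ for all $l<j$ with $j-l$ odd. Fix a small $\sigma>0$, and let $t=\pi j/2a$. For large $j$, the indices $l\le\sqrt\sigma\,j$ produce $\frac12\sqrt\sigma\,j+O(1)$ zeros in $[(1-\sigma)t,t]$. This interval contains at most $C_2\sigma t+o(t)$ zeros, a contradiction.
\end{proof}

We have not been able to decide whether, for some exceptional well, a regular eigenvalue can survive for all small $B$.

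\section{Thresholds and slowly decaying wells}

One would like to remove the threshold condition in (iii) and to weaken (ii) further. Neither is possible, even if the exponent in the decay law may be chosen freely. Non-exponential decay near a threshold was found for two-channel models in \cite{DJN}. The first example below uses that mechanism, and the second produces the same singularity inside a band.

\begin{theorem}\label{counter}
There are hard-wall N\"ockel models with $V$ bounded, $U$ bounded and compactly supported, and a simple eigenvalue $e_0>\nu_1$ with normalized eigenfunction $\psi_0$, for which
\begin{equation}\label{false}
\lim_{\lambda\downarrow0}\ \sup_{t\ge0}\big|(\psi_0,e^{-itH(0,\lambda)}\psi_0)-e^{-it\ell(\lambda)}\big|=0
\end{equation}
fails for every complex-valued function $\ell$. One can arrange either that {\rm(a)} $V$ decays exponentially and $e_0$ is a threshold, or that {\rm(b)} $V=O(1/|x|)$ and $e_0$ is not a threshold.
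\end{theorem}

\begin{proof}
Let $\theta$ be the indicator function of $[-1,1]$. In both cases $V$ will be even. Let $u_e,u_o$ be the even and odd solutions of $h^Vu=zu$ with $u_e(0)=u_o'(0)=1$. The Weyl function $\mathfrak m$ is defined by $u_e+\mathfrak m u_o\in L^2(0,\infty)$, and the Green function of $h^V$ is
\begin{equation}\label{green}
-\frac1{2\mathfrak m}\,(u_e+\mathfrak mu_o)(x)\,(u_e-\mathfrak mu_o)(x'),\qquad x\ge x' .
\end{equation}
We construct $V$ and $E_0\ge0$ such that $|\mathfrak m(E_0+i\eta)|\asymp\eta^{-1/2}$ as $\eta\downarrow0$, where $\asymp$ denotes two-sided bounds.

(a) Take $V=-2\cosh^{-2}x$, $E_0=0$ and $j=3$. Here $\mu_1=-1$ and $\mathfrak m(k^2)=i(k+1/k)$.

(b) Take $V=x^{-1}\sin2x-g_0\theta$, $E_0=1$ and $j=2$. At energy $1$ there are solutions behaving like $x^{-1/4}(\cos x+o(1))$ and $x^{1/4}(\sin x+o(1))$ as $x\to+\infty$ \cite{HL}. The Pr\"ufer angle of $u_o$ at $x=1$ increases continuously to infinity with $g_0$. We can therefore choose $g_0$ so that $u_o$ is the decaying solution and $\mu_1<0$. The Jitomirskaya--Last inequality (\cite{JL}, \cite[Sec.~9.5]{Te}) states that $|\mathfrak m(E_0+i\eta)|\asymp\|u_e\|/\|u_o\|$. Here the solutions are taken at energy $E_0$, and the norms are in $L^2(0,b)$, with $b$ determined by $2\eta\|u_e\|\|u_o\|=1$. In our case $\|u_e\|\asymp b^{3/4}$ and $\|u_o\|\asymp b^{1/4}$, which gives the claim.

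Choose $a$ so that $e_0:=\mu_1+\nu_j=E_0+\nu_{j-1}$. This eigenvalue is simple, with $\psi_0=\phi_1\chi_j$. It equals $\nu_2$ in case (a), and lies in $(\nu_1,\nu_2)$ in case (b). With $u_o$ taken at energy $E_0$, put $U=\theta(x)u_o(x)y$ and $\varphi=\theta u_o\chi_{j-1}$. Then
\[
(\psi_0,U\psi_0)=0,\qquad (\varphi,U\psi_0)=m_{j-1,j}\int\theta u_o^2\phi_1\,dx\ne0 .
\]
Let $z=e_0+i\eta$ and $\mathfrak m=\mathfrak m(E_0+i\eta)$. The channels other than $j-1$ give bounded contributions to the localized reduced resolvent, so \eqref{green} yields
\[
\theta(1-P)(H-z)^{-1}\theta=\tfrac12\mathfrak m\,(\varphi,\cdot)\varphi+O(1).
\]
Set $\eta=\sigma\lambda^{4/3}$ with $\sigma>0$ fixed. Then $\lambda\mathfrak m\to0$, and the Feshbach formula together with a Neumann series gives
\[
\mathcal G:=(\psi_0,(H(0,\lambda)-z)^{-1}\psi_0)=\big(-i\eta-\lambda^2\mathfrak m\,(c_1+o(1))\big)^{-1},\qquad c_1>0 .
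\]
In particular, $\eta|\mathcal G|$ stays away from zero.

If \eqref{false} held, its Laplace transform would give $\eta\mathcal G-\eta(\ell-z)^{-1}\to0$. Hence $\ell-e_0=-c_1\lambda^2\mathfrak m+o(\lambda^{4/3})$. All limit points of $\lambda^{-4/3}|\ell(\lambda)-e_0|$ would then lie between two fixed positive multiples of $\sigma^{-1/2}$. This is impossible, because $\sigma$ is arbitrary.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Proposition~\ref{free}]
(a) For real $p$ and bounded real $B$, assumption (i) gives
\[
1+W+(p-By)^2\ge c'(1+p^2+y^2)\quad\text{on }S,\qquad c'>0 .
\]
By the Feynman--Kac formula, the kernel of $(h(p,B)+1)^{-1}$ is nonnegative and is dominated by that of $(-\partial_y^2+c'(1+p^2+y^2))^{-1}$ on the line. Since $y^2$ is bounded relative to the harmonic oscillator,
\begin{equation}\label{fibre}
\|(1+p^2+y^2)(h(p,B)+1)^{-1}\|+\|h^W(h(p,B)+1)^{-1}\|\le C .
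\end{equation}
So the fibres have the common domain $D(h^W)$ and compact resolvents, and they form an analytic family of type (A) \cite{Ka}. Their eigenvalues are simple by Sturm--Liouville theory, and $\nu_1(p,B)\ge c'p^2-1$. Also, $\Hf(B)$ is self-adjoint on $\DD$, and $yp$ and $y^2$ are bounded from $\DD$ to $\HH$.

The norms of $Q,U:\DD\to\HH$ are at most $C\|q\|_2$. These operators are thus norm limits of bounded potentials with bounded support in $x$, and hence compact. Conjugation by $e^{\pm\delta x}$ replaces $p$ by $p\pm i\delta$, which gives the weighted statements.

(b) By \eqref{fibre}, the operator $(h(p+i\sigma,B)-z-h(p,B)-1)(h(p,B)+1)^{-1}$ is $O(1/|p|)$ for large real $p$ and bounded $\sigma,z,B$. Hence $(h(p,B_0)-e_0)^{-1}$ is meromorphic, with finitely many poles in $|\im p|\le1$. Choose $\delta<1/3$ so that $p_1,\dots,p_N$ are the only poles with $|\im p|\le3\delta$. For $(z,B)$ near $(e_0,B_0)$, and for $p$ in this strip outside small discs around the $p_m$,
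\begin{equation}\label{strip}
\|(1+|p|^2+h^W)(h(p,B)-z)^{-1}\|\le C .
\end{equation}
Each disc contains one simple pole $p_m(z,B)$, with a rank-one residue $\Pi_m(z,B)$. Both are analytic, and $\Pi_m(e_0,B_0)=v_m^{-1}(\chi^{(m)},\cdot)\chi^{(m)}$. For real $B$ the pole is real when $z$ is real. Since $\partial_zp_m=1/v_m$ at $(e_0,B_0)$, the sign of $\im p_m$ is $\sigma_m=\operatorname{sgn}v_m$ when $\im z>0$.

In $\varrho=(2\pi)^{-1}\int e^{ipx}(h(p,B)-z)^{-1}dp$ we shift the contour to $\im p=2\delta\operatorname{sgn}x$. This gives
\begin{equation}\label{kernel}
\varrho(x;z,B)=i\sum_m\sigma_m\mathbf 1_{\{\sigma_mx>0\}}\,e^{ip_m(z,B)x}\,\Pi_m(z,B)+O(e^{-2\delta|x|}).
\end{equation}
By \eqref{strip}, the derivatives of the remainder in $z$ and $B$ obey the same bound. The exponentials in the sum have modulus at most one for $\im z\ge0$, and (b) follows.

(c) By Plancherel's theorem,
\[
\im(g,R(e_0+i\eta,B_0)g)=\frac1{2\pi}\int\im\big(\hat g,(h(p,B_0)-e_0-i\eta)^{-1}\hat g\big)\,dp .
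\]
Let $\eta\downarrow0$ and use the continuity of $\hat g$. The band passing through $p_m$ contributes $|\tau_mg|^2/(2|v_m|)$, and the rest is $O(\eta)$.

(d) If $g=(\Hf(B_0)-e_0)\psi$ with $\psi\in\DD_\delta$, then $\tau_mg=(\chi^{(m)},(h(p_m,B_0)-e_0)\hat\psi(p_m))=0$. Moreover, $R(z,B_0)g=\psi+(z-e_0)R(z,B_0)\psi$ shows that $R_+g=\psi$.

Conversely, let $g\in\XX$ and $\tau g=0$. Then the singularities of $(h(p,B_0)-e_0)^{-1}\hat g(p)$ in $|\im p|<\delta$ are removable. By \eqref{strip} and the Paley--Wiener theorem, this function is the Fourier transform of an element of $\DD_\delta$.

Finally, the $m$-th term of \eqref{kernel} contributes to $(R_+g)(x)$ a bounded multiple of the integral of $e^{-ip_mx'}(\chi^{(m)},g(x'))$ over a half-line ending at $x$. If $\tau_mg=0$, the two such half-lines give opposite values. Choosing the one contained in $\{|x'|\ge|x|\}$ proves \eqref{volterra}.
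\end{proof}

\end{document}
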